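\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\Ric}{{\rm Ric}}

\title{Scalar curvature and weighted approximate geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In \cite{kn:D2} Donaldson proved that, on a polarised manifold $(X,L)$ with discrete automorphism group, a K\"ahler metric of constant scalar curvature in the class $2\pi c_{1}(L)$ minimises the Mabuchi functional. His argument depends on the construction of balanced embeddings in \cite{kn:D1}. Later proofs are of two kinds. Chen and Sun \cite{kn:CS} and Li \cite{kn:Li} keep the projective embeddings and the asymptotic expansion of the Bergman kernel, but dispense with balanced metrics and with the hypothesis on automorphisms. Berman and Berndtsson \cite{kn:BB} treat all K\"ahler classes by showing that the functional is convex along weak geodesics, a result also proved by Chen, Li and P\u aun \cite{kn:CLP}. (See \cite{kn:BB2} for a recent account, which discusses the earlier approach of Chen and Tian \cite{kn:CT}.) This note gives a shorter proof, which needs neither Bergman kernels nor weak geodesics.

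Let $(X,\omega_{0})$ be a compact K\"ahler manifold of dimension $n$, and let $\cK$ be the set of smooth functions $\phi$ with $\omega_{\phi}=\omega_{0}+\ddb\phi>0$. Put $d\mu_{\phi}=\omega_{\phi}^{n}/n!$. We normalise the scalar curvature $S$ of $\omega_{\phi}$ to be the trace of its Ricci form. The mean value $\hat{S}$ is independent of $\phi$, and the {\it Mabuchi functional} $\cM$ on $\cK$ \cite{kn:M} is determined up to a constant by
\begin{equation}
\delta\cM=-\int_{X}(S-\hat{S})\,\delta\phi\ d\mu_{\phi}. \label{eq:M}
\end{equation}
(Our potentials are the negatives of those in \cite{kn:D2}.)

\begin{thm}
If $\omega_{0}$ has constant scalar curvature then $\cM(\psi)\geq\cM(0)$ for all $\psi\in\cK$.
\end{thm}

Nothing is assumed about the K\"ahler class or the automorphisms, so this contains the main theorem of \cite{kn:D2}. The K\"ahler--Einstein case goes back to Bando and Mabuchi \cite{kn:BM}.

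The closest precedent for our proof is the argument which Chen \cite{kn:Chen} gave when $c_{1}(X)$ is negative or zero. The functional $\cM$ is convex along smooth solutions of the geodesic equation $\ddot{u}=|\partial\dot{u}|^{2}$. Since these need not exist between given end points, Chen used smooth solutions of
$$ (\ddot{u}-|\partial\dot{u}|^{2})\,d\mu_{u}=\epsilon\,d\mu_{0}. $$
The second derivative of $\cM$ then has an error term containing the trace, with respect to $\omega_{u}$, of the Ricci form of $d\mu_{0}$. This is hard to control as $\epsilon\rightarrow 0$ unless that form is non-positive, because $\omega_{u}$ may degenerate. Our observation is that one is free to change the right hand side. If $\Ric(\omega_{0})\leq A\omega_{0}$ then the volume form $e^{-Au}d\mu_{0}$ has Ricci form at most $A\omega_{u}$, and the trace in question is at most $nA$ however degenerate $\omega_{u}$ may be. To keep the unknown out of the right hand side we shall actually use $e^{-Av}d\mu_{0}$, where $v$ is a fixed path which is uniformly close to $u$.

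The volume form $e^{-Au}d\mu_{0}$ already occurs in \cite{kn:BB} and \cite{kn:CLP}, where it serves to truncate the entropy, and it is shown in \cite{kn:CLP} that the truncated functional is almost convex along Chen's paths. What appears to be new here is to put the weight into the equation, so that $\cM$ itself is almost convex.

The proof has two parts. In Section 2 we bound the second derivative of $\cM$ along a solution of the weighted equation, by an integration by parts (Theorem 2). In Section 3 we produce such solutions. For this we quote one analytical result, the solvability of the {\it non-degenerate} Dirichlet problem for the complex Monge--Amp\`ere equation. That standard theorem does not involve scalar curvature, and it is only the first step in the construction of the weak geodesics used in \cite{kn:BB}, \cite{kn:CLP}. We use it purely as an existence statement. We need no derivative estimates uniform in $\epsilon$, we take no limit of the paths, and every metric that appears is smooth and positive.

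\section{}

In this section $\omega_{0}$ is any K\"ahler metric. By a {\it path} we mean a smooth function $\phi$ on $X\times[0,1]$ with $\phi_{t}\in\cK$ for all $t$. Along a path, curvatures, norms and Laplacians refer to the metric $\omega_{\phi_{t}}=i g_{j\bar{k}}dz^{j}\wedge d\bar{z}^{k}$. For real functions $a,b$ on $X$ we write
$$ \Delta a=g^{j\bar{k}}a_{j\bar{k}},\qquad \langle\partial a,\partial b\rangle={\rm Re}\,\big(g^{j\bar{k}}a_{j}b_{\bar{k}}\big), $$
so that $\int_{X}a\,\Delta b\ d\mu_{\phi}=-\int_{X}\langle\partial a,\partial b\rangle\,d\mu_{\phi}$. To a path we attach two functions on $X\times[0,1]$:
$$ c(\phi)=\ddot{\phi}-|\partial\dot{\phi}|^{2},\qquad F(\phi)=c(\phi)\,\frac{d\mu_{\phi}}{d\mu_{0}}. $$

\begin{lem}
Along any path $\phi$,
$$ \frac{d^{2}}{dt^{2}}\cM(\phi_{t})\geq-\int_{X}c(\phi)\,(S-\hat{S})\ d\mu_{\phi}. $$
\end{lem}

This comes from the usual second variation formula (\cite{kn:M0}, \cite{kn:Chen}), whose proof we recall. Put $f=\dot{\phi}$, take covariant derivatives in a unitary frame and sum over repeated indices. The $t$-derivative of $d\mu_{\phi}$ is $\Delta f\,d\mu_{\phi}$ and that of $S$ is $-\Delta^{2}f-R_{k\bar{j}}f_{j\bar{k}}$. So (\ref{eq:M}) gives
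$$ \frac{d^{2}\cM}{dt^{2}}=\int_{X}\Big((\Delta f)^{2}-\ddot{\phi}\,(S-\hat{S})+f\,T_{k\bar{j}}f_{j\bar{k}}\Big)\,d\mu_{\phi}, $$
where $T_{k\bar{j}}=R_{k\bar{j}}-(S-\hat{S})g_{k\bar{j}}$. The Bianchi identity says that $T_{k\bar{j},\bar{k}}=0$, so the last term has the same integral as $-T_{k\bar{j}}f_{j}f_{\bar{k}}$. Hence
$$ \frac{d^{2}\cM}{dt^{2}}=\int_{X}\Big((\Delta f)^{2}-R_{k\bar{j}}f_{j}f_{\bar{k}}\Big)\,d\mu_{\phi}-\int_{X}c(\phi)\,(S-\hat{S})\,d\mu_{\phi}. $$
Multiplying the Ricci identity $f_{kj\bar{j}}=(\Delta f)_{k}+R_{k\bar{j}}f_{j}$ by $f_{\bar{k}}$ and integrating by parts shows that the first integral equals $\int_{X}\sum|f_{kj}|^{2}\,d\mu_{\phi}\geq 0$. This proves the Lemma.

\medskip

Fix a number $A>0$ with $\Ric(\omega_{0})\leq A\omega_{0}$. The heart of the proof is the following estimate.

\begin{thm}
Let $u,v$ be paths such that, for some constant $\epsilon>0$,
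$$ F(u)=\epsilon\,e^{-Av},\qquad |u-v|\leq\frac{1}{2A}. $$
Then
$$ \frac{d^{2}}{dt^{2}}\cM(u_{t})\geq-\epsilon\,(2nA-\hat{S})\int_{X}e^{-Av_{t}}\,d\mu_{0}. $$
\end{thm}

We work at a fixed time, with the metric $\omega_{u}$. Write $c=c(u)$, which is positive, and put
$$ h=\frac{3}{2}+A(v-u),\qquad\mbox{so that}\quad 1\leq h\leq 2. $$
The equation reads $d\mu_{u}=\epsilon\,c^{-1}e^{-Av}d\mu_{0}$. Taking Ricci forms,
$$ \Ric(\omega_{u})=\Ric(\omega_{0})+A\,\ddb v+\ddb\log c\ \leq\ A\omega_{v}+\ddb\log c. $$
Since $\omega_{v}>0$ and $h\geq 1$ we have $A\omega_{v}\leq hA\omega_{v}=h\,(A\omega_{u}+\ddb h)$. Now take the trace with respect to $\omega_{u}$, and use $h\leq 2$, to get
\begin{equation}
S\leq 2nA+h\,\Delta h+\Delta\log c. \label{eq:S}
\end{equation}
Integration by parts gives
\begin{align*}
\int_{X}c\,\big(h\,\Delta h+\Delta\log c\big)\,d\mu_{u}
&=-\int_{X}c\,\Big(|\partial h|^{2}+h\,\langle\partial h,\partial\log c\rangle+|\partial\log c|^{2}\Big)\,d\mu_{u}\\
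&\leq-\int_{X}c\,\big(|\partial h|-|\partial\log c|\big)^{2}\,d\mu_{u}\ \leq\ 0,
\end{align*}
because $|h|\leq 2$. So when (\ref{eq:S}) is multiplied by $c$ and integrated we are left with
$$ \int_{X}c\,(S-\hat{S})\,d\mu_{u}\leq(2nA-\hat{S})\int_{X}c\ d\mu_{u}=\epsilon\,(2nA-\hat{S})\int_{X}e^{-Av}\,d\mu_{0}. $$
Theorem 2 now follows from Lemma 1.

\section{}

Fix $\psi\in\cK$. It remains to find paths from $0$ to $\psi$ which satisfy the hypotheses of Theorem 2, with $v$ fixed and $\epsilon$ arbitrarily small. The result we quote is the following.

\begin{prop}
Let $Y$ be a compact complex manifold of dimension $m\geq 2$, connected and with non-empty smooth boundary. Let $\Omega$ be a K\"ahler form and $\nu$ a volume form on $Y$, both smooth and strictly positive up to the boundary, with $\nu\leq\Omega^{m}$. Then there is a unique function $\xi$, smooth up to the boundary, such that
$$ \Omega+\ddb\xi>0,\qquad(\Omega+\ddb\xi)^{m}=\nu,\qquad\xi|_{\partial Y}=0. $$
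\end{prop}

This is the theorem of Caffarelli, Kohn, Nirenberg and Spruck \cite{kn:CKNS} and Guan \cite{kn:G}, in its version for manifolds. See \cite{kn:GL}, Theorem 1.1, or \cite{kn:PSS}, Theorem 12, taking the subsolution there to be $0$. The uniqueness is just the maximum principle.

We translate this into a statement about paths in the usual way (\cite{kn:Semmes}, \cite{kn:D0}, \cite{kn:Chen}). We may assume that $X$ is connected. Let $Y=X\times\Sigma$, where $\Sigma$ is the cylinder $\{\tau\in{\bf C}:0\leq\tau+\bar{\tau}\leq 1\}/i{\bf Z}$. Setting $t=\tau+\bar{\tau}$, a path $\phi$ becomes a function on $Y$ invariant under the rotations of $\Sigma$. The form $\Omega_{\phi}=\omega_{0}+\ddb\phi$ on $Y$ has matrix
$$ \begin{pmatrix} g_{j\bar{k}} & \dot{\phi}_{j}\\ \dot{\phi}_{\bar{k}} & \ddot{\phi}\end{pmatrix}, $$
with determinant $c(\phi)\det(g_{j\bar{k}})$. Thus $\Omega_{\phi}$ is positive exactly when $c(\phi)>0$, and
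\begin{equation}
\frac{\Omega_{\phi}^{n+1}}{(n+1)!}=F(\phi)\ d\mu_{0}\wedge i\,d\tau\wedge d\bar{\tau}. \label{eq:MA}
\end{equation}
Call a path {\it admissible} if it runs from $0$ to $\psi$ and $c(\phi)>0$ on $X\times[0,1]$. For example, the path
$$ w=t\psi-Bt(1-t) $$
has $c(w)=2B-|\partial\psi|^{2}$, where the norm is taken in the metric $(1-t)\omega_{0}+t\omega_{\psi}$. So $w$ is admissible for a large constant $B>0$, which we now fix.

Let $G$ be a smooth function on $X\times[0,1]$ with $0<G\leq F(w)$. Apply Proposition 1 with $\Omega=\Omega_{w}$ and $\nu=(G/F(w))\,\Omega_{w}^{n+1}$. The solution $\xi$ is rotation invariant, by uniqueness, and (\ref{eq:MA}) shows that $\phi=w+\xi$ is an admissible path with $F(\phi)=G$.

The second hypothesis of Theorem 2 is supplied by a standard barrier argument.

\begin{lem}
Let $0<s<1$. If $u,v$ are admissible paths and $F(u),F(v)<s^{n+1}F(w)$ everywhere, then $|u-v|\leq sB/4$.
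\end{lem}

The function $\chi=(1-s)u+sw-v$ vanishes on $\partial Y$. At an interior maximum we would have $\ddb\chi\leq 0$, and so
$$ \Omega_{v}\geq(1-s)\Omega_{u}+s\,\Omega_{w}\geq s\,\Omega_{w}. $$
By (\ref{eq:MA}) this would give $F(v)\geq s^{n+1}F(w)$ at that point, contrary to hypothesis. Therefore $\chi\leq 0$, that is, $u-v\leq s(u-w)$. Since $\ddot{u}\geq c(u)>0$ the function $u$ is convex in $t$, so $u\leq t\psi$ and $u-w\leq Bt(1-t)\leq B/4$. Thus $u-v\leq sB/4$, and the Lemma follows on exchanging $u$ and $v$.

\medskip

We can now prove Theorem 1. Choose $s\in(0,1)$ with $sAB\leq 2$, and fix an admissible path $v$ with
$$ F(v)=\tfrac{1}{2}\,s^{n+1}F(w). $$
For all sufficiently small $\epsilon>0$ we have $\epsilon\,e^{-Av}<s^{n+1}F(w)$ on the compact set $X\times[0,1]$, so there is an admissible path $u$, depending on $\epsilon$, with
$$ F(u)=\epsilon\,e^{-Av}. $$
Lemma 2 gives $|u-v|\leq 1/(2A)$. By Theorem 2,
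\begin{equation}
\frac{d^{2}}{dt^{2}}\cM(u_{t})\geq-C\epsilon\qquad(0\leq t\leq 1), \label{eq:conv}
\end{equation}
where $C=|2nA-\hat{S}|\,\max_{t}\int_{X}e^{-Av_{t}}d\mu_{0}$ is independent of $\epsilon$. If $\omega_{0}$ has constant scalar curvature then, by (\ref{eq:M}), the first derivative of $\cM(u_{t})$ vanishes at $t=0$. Integrating (\ref{eq:conv}) twice,
$$ \cM(\psi)-\cM(0)\geq-\frac{C\epsilon}{2}. $$
The left hand side does not depend on $\epsilon$, so it is non-negative, and Theorem 1 is proved.

\medskip

{\bf Remark.} The constancy of the scalar curvature was used only after (\ref{eq:conv}). So the argument shows that, in any K\"ahler class on any compact K\"ahler manifold and for any $\eta>0$, any two metrics can be joined by a smooth path along which $d^{2}\cM/dt^{2}\geq-\eta$.

\end{document}
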